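# Announcements and Revenue: The Linkage Principle in Sequential Auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller who auctions identical units in sequence must decide whether to announce winning bids as the sale proceeds. I determine the effect of announcements on revenue in the Milgrom–Weber model with affiliated signals and unit demand. The answer depends on the pricing rule. Under first-price rules, every additional announcement weakly raises the expected payment of every type of bidder, for any number of bidders and units. Selling one unit at a time and announcing every price also does at least as well as grouping units into lots, or censoring or garbling each price. Under second-price rules, announcing the winning bid can strictly lower revenue, even with two units and four bidders. These results decide every pairwise revenue comparison among seven standard formats.

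## 1 Introduction

Wine, fish and government debt are sold in sequences of auctions. Each round produces information that the remaining bidders would like to have, and the seller can publish it or withhold it. For a single object, the linkage principle of Milgrom and Weber (1982) advises her to publish any information affiliated with the bidders' signals. That principle concerns information released before bidding starts. An announcement made between rounds also changes the value of waiting, and so changes the bids that precede it.

Milgrom and Weber (2000), written in 1982, began the study of such sales under affiliation. They ranked the three simultaneous formats, solved the sequential first-price auction with announcements, and sketched analogous results for other sequential formats. Their foreword records that they could not complete the proofs for the formats without announcements. The closest later work is Mezzetti, Pekeč and Tsetlin (2008, hereafter MPT), who solve two-round uniform-price auctions. They show that two rounds without announcements earn less than a single round, while two rounds with announcements may earn more or less than a single round. To my knowledge, whether announcements raise total revenue has remained open under both pricing rules.

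This paper answers the question for symmetric equilibria in increasing strategies. Theorem 1 proves the linkage principle for first-price sales, and shows that full announcement is optimal in a broad class of designs. Theorem 2 shows that second-price rules earn at least as much as first-price rules, whichever rounds are announced. Theorem 3 shows that the linkage principle fails for second-price sales, and that a first-price sale with announcements can beat the English auction.

The method comes from Liang and Madsen (2022), who study how a new covariate changes effort in a career concerns model. They write a forecast based on coarse information as an average of forecasts based on fine information. Its slope is then the average of the fine slopes plus a term due to the shifting weights, and affiliation signs that term. I apply this decomposition to bids, with a past price in the role of the covariate. The new difficulty is that part of the gain in each round comes out of the round before. I handle it by an induction on payments summed over all remaining rounds.

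Other limits to transparency are known. Perry and Reny (1999) show that the linkage principle can fail when bidders demand several units. Bergemann and Hörner (2018) study disclosure in repeated first-price auctions in which winners bid again. Here winners leave, so they have no reason to conceal their information.

Section 2 sets up the model, Section 3 states the results, Section 4 adds an informed seller, and Section 5 concludes. Proofs are in the Appendix.

## 2 Model

### 2.1 Signals and Values

There are $n$ risk-neutral bidders and $k<n$ identical units. Each bidder wants one unit and privately observes a signal in $[0,1]$. Fix a bidder, call his signal $X$, and let $Y_1\ge\dots\ge Y_{n-1}$ be his rivals' signals, with $Y_0\equiv1$. His value is $u(X,Y)$.

**Assumption 1 (Affiliation).** The joint density $f$ of the signals is symmetric, positive, continuously differentiable and log-supermodular on $[0,1]^n$.

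**Assumption 2 (Monotone values).** The function $u$ is nonnegative, continuous, nondecreasing, and strictly increasing in its first argument.

The density of $(X,Y)$ is $\rho=(n-1)!\,f$ on the set where $y$ is ordered. By Assumption 1, the *score* $\sigma(t,y)=\partial_t\log\rho(t,y)$ is nondecreasing in $y$.

### 2.2 Formats and Bids

Three formats sell all units at once. In the discriminatory auction $D$, the $k$ highest bidders pay their bids. In the uniform-price auction $U$, they pay the highest rejected bid. In the English auction $\mathit{Eng}$, the price rises, with exits observed, until $k$ bidders remain. Write $R(\cdot)$ for expected revenue. Milgrom and Weber (2000) show that in the symmetric equilibria
$$R(D)\le R(U)\le R(\mathit{Eng}),$$
and that type $t$ bids $v(t)=\mathbb E[u\mid X=t,Y_k=t]$ in $U$.

The sequential formats sell one unit per round by sealed bid. For $A\subseteq\{1,\dots,k-1\}$, let $F_A$ and $S_A$ be the first-price and second-price sales in which the winning bid is announced after each round in $A$. No other bid or price is disclosed. I write $F_*$ and $S_*$ when $A=\{1,\dots,k-1\}$.

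A symmetric perfect Bayesian equilibrium is *monotone* if bids are bounded and, on the path of play, strictly increasing in the bidder's signal. A monotone equilibrium of $F_A$ or $S_A$ is *regular* if bids are continuous and first-price bids have a continuous derivative in the bidder's signal $t>0$.

In such an equilibrium, the announcements before round $l$ reveal $Y_{A(l)}$, where $A(l)=\{j\in A:j<l\}$. Type $t$ wins round $l$ on the set
$$C_l(t)=\{y:\ y_l<t\le y_{l-1}\}.$$
Let $p_l(t,y)$ be his payment there. The *payment rule* $p(t,y)$ equals $p_l(t,y)$ on $C_l(t)$ for $l\le k$, and equals zero when $y_k\ge t$.

Put $p_{k+1}=u$. The expected cost of losing round $l$ in a tie is
$$w_l(t,y)=\mathbb E\big[p_{l+1}(t,Y)\ \big|\ X=t,\ Y_l=t,\ Y_{A(l)}=y_{A(l)}\big].$$
Let $\lambda_l(t,y)$ be the density of $Y_l$ at $t$ divided by the probability of $C_l(t)$, both conditional on $X=t$ and $Y_{A(l)}=y_{A(l)}$. The first-order conditions are
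$$S_A:\quad p_l(t,y)=w_l(y_l,y),\qquad\qquad F_A:\quad \partial_tp_l=\lambda_l\,(w_l-p_l). \tag{1}$$
Lemma 1 shows that each system has exactly one bounded solution, and that every regular equilibrium coincides with it. Payments and revenue in $F_A$ and $S_A$ always refer to this solution.

### 2.3 Pay-as-Bid Designs

A seller has more options than announcing or withholding each price. In a *pay-as-bid design*, each round offers a lot of one or more units to the highest bidders, who pay their bids. The round's *price* is its lowest accepted bid. Rounds continue until all $k$ units are sold.

After each round the seller issues a public report. With some probability, which may depend on the price, she publishes the price. Otherwise she draws a message from a distribution that depends on the price and has a bounded density with respect to a fixed $\sigma$-finite measure. This allows silence, censoring, rounding and noise. She commits to the design in advance. Lot sizes and reporting rules may depend on earlier reports.

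A design *reports only on $A$* if it is silent after every round at whose end the number of units sold is not in $A$. For example, $F_A$ reports only on $A$, and $D$ reports only on $\emptyset$.

### 2.4 Discussion of Modeling Choices

**Equilibrium.** Like the usual linkage principle (Krishna 2009, Chapter 7), the inequalities below use only necessary conditions for equilibrium, and I do not take up existence. The optimal format $F_*$ has an equilibrium by Milgrom and Weber (2000). When $k=2$, so do $S_\emptyset$ and $S_*$, by MPT. The optimum in Theorem 1 is therefore attained, and the counterexamples in Theorem 3 compare equilibria known to exist.

**Content of reports.** Each report concerns the price of the round just held. The results do not cover disclosure of losing bids, or reports that return to earlier prices.

## 3 Main Results

### 3.1 Announcements in First-Price Sales

**Theorem 1.** *Fix $A$, and take any monotone equilibrium of a pay-as-bid design that reports only on $A$. Every type's expected payment is at most his expected payment in $F_A$. Moreover, every type's expected payment in $F_A$ is nondecreasing in $A$.*

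*In particular, $F_*$ maximizes revenue over all pay-as-bid designs and their monotone equilibria, and*
$$R(D)\le R(F_\emptyset)\le R(F_A)\le R(F_{A'})\le R(F_*)\qquad\text{whenever }A\subseteq A'.$$

The theorem cannot be proved one round at a time.

**Example.** Let $n=3$ and $k=2$. Signals are independent and uniform, and the common value is their sum. By (1), the bids in $F_\emptyset$ are $\frac12+\frac56t$ and $\frac12+\frac54t$, so both expected prices are $9/8$. The bids in $F_*$ are $\frac43t$ and $t+y_1$, so the expected prices are $1$ and $5/4$. The announcement lowers the first price by as much as it raises the second.

To see why the total never falls, average the bid made with announcements over the prices that a less informed bidder cannot see. As his signal rises, the weights in this average shift for two reasons. First, affiliation makes high past prices more likely. Second, having lost so far, he rules out past winners with signals below his own. Both shifts raise the average.

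The second shift is offset in the preceding round, where a bidder who loses in a tie expects the lowest announcement consistent with his losing. These offsetting terms cancel when payments are summed over rounds. The remaining terms weight the gain in each round by the expected score, which is higher in later rounds. It is therefore enough to know that the gain summed over all later rounds is nonnegative, and backward induction supplies this.

### 3.2 The Pricing Rule

**Theorem 2.** *For every $A$, every type's expected payment in $S_A$ is at least his expected payment in $F_A$. In addition, $R(S_\emptyset)\le R(U)$.*

The first claim follows from the same comparison as Theorem 1. The second is MPT's lowballing effect, whose proof carries over from two rounds to $k$.

### 3.3 Failure of the Linkage Principle

**Theorem 3.** *Let $k=2$.*

*(a) For every $n\ge4$, there is an environment satisfying Assumptions 1–2 in which $R(S_*)<R(S_\emptyset)$.*

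*(b) For $n=3$, there is an environment satisfying Assumptions 1–2 in which $R(F_*)>R(\mathit{Eng})$.*

An announcement also moves payments toward the second round under second-price rules. But the added payment now depends on the signal of the rival who sets the price. Suppose the first winner's information matters most when all other signals are low. The added payment then falls in states that higher types consider less likely. This weakens the link between a bidder's signal and his payment, and increases his information rent.

Together, the theorems decide all 21 comparisons among the seven standard formats.

**Corollary.** *In every environment,*
$$R(D)\le R(F_\emptyset)\le R(F_*)\le R(S_*),$$
$$R(F_\emptyset)\le R(S_\emptyset)\le R(U)\le R(\mathit{Eng}).$$
*The six pairs not ranked by these chains consist of one format from $\{F_*,S_*\}$ and one from $\{S_\emptyset,U,\mathit{Eng}\}$. For each of them, both strict rankings occur.*

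Indeed, Theorem 3(a) puts all of the first group strictly below all of the second, and Theorem 3(b) does the reverse.

## 4 Extension: An Informed Seller

Suppose the seller observes an appraisal $X_0\in[0,1]$. Let the joint density of the appraisal and the signals be positive, continuously differentiable, log-supermodular and symmetric in the bidders. Let $u$ also be continuous and nondecreasing in $X_0$. A design may now begin with a report on $X_0$ of the kind allowed in Section 2.3.

**Proposition 1.** *Publishing $X_0$ and then running $F_*$ maximizes every type's expected payment over all such designs and their monotone equilibria.*

## 5 Conclusion

A seller who uses first-price rules should sell units singly and announce every price. Early prices may fall, but expected total revenue does not. A seller who uses second-price rules has no such guarantee. Evidence on transparency from one pricing rule therefore need not carry over to the other. Delayed reports, and reports that combine several prices, remain to be studied.

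# Appendix

## A Preliminary Work

### A.1 Affiliation

Suppose a probability measure has a log-supermodular density with respect to a product of $\sigma$-finite measures on intervals. I use three standard facts (Karlin and Rinott 1980; see also Milgrom and Weber 1982).

- **(A1)** Integrating out coordinates preserves log-supermodularity.
- **(A2)** Any two bounded nondecreasing functions have nonnegative covariance.
- **(A3)** The conditional expectation of a bounded nondecreasing function given some coordinates, defined as a ratio of integrals, is nondecreasing in those coordinates wherever the denominator is positive.

The indicator of a sublattice is log-supermodular. These facts therefore survive restriction to any set defined by order constraints and bounds on single coordinates. The functions need only be monotone on that set.

All integrals below are over ordered $y$. For a product measure $\nu$, the symbol $\int_{y_j=t}\cdots\,d\nu$ means that $y_j$ is fixed at $t$ and the factor $\nu_j$ is replaced by its density at $t$.

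### A.2 Characterization of Bids

**Lemma 1.** *Every regular equilibrium of $F_A$ or $S_A$ satisfies (1). Each system has a unique bounded solution, and in it each $p_l$ is nondecreasing in $(t,y)$. In $F_A$, the rule $p(t,\cdot)$ is nondecreasing on all of $\{y_k<t\}$.*

*Proof.* Suppose type $t$ reaches round $l$ and from then on bids as a nearby type $z$. With $y_{A(l)}$ held fixed, his payoff is proportional to
$$\int_{y_{l-1}>t}\Big[\mathbf 1_{\{y_l<z\}}\big(u(t,y)-p_l(z,y)\big)+\sum_{j=l+1}^k\mathbf 1_{C_j(z)}\big(u(t,y)-p_j(z,y)\big)\Big]\rho(t,y)\,dy .$$
Its derivative at $z=t$ is $-\sum_{j=l}^k\Phi_j$, where
$$\Phi_j=\int_{C_j(t)}\partial_tp_j\,\rho\,dy+\int_{y_j=t}(p_j-p_{j+1})\,\rho\,dy .$$
By backward induction on $l$,
$$\Phi_l=0\quad\text{for each fixed }y_{A(l)}. \tag{2}$$
This is (1).

The second-price system is an explicit recursion. For the first-price system, $t\lambda_l$ lies between two positive constants because $f$ does. Hence $\lambda_l$ is not integrable at $0$, and the only bounded solution is
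$$p_l(t,y)=\int_0^tw_l(r,y)\,d_rL(r\mid t,y),\qquad L(r\mid t,y)=\exp\Big(-\int_r^t\lambda_l(s,y)\,ds\Big). \tag{3}$$
All these functions extend continuously to ties among their arguments.

If $p_{l+1}$ is nondecreasing, so is $w_l$, by (A3). Since $p_{k+1}=u$, this proves monotonicity in $S_A$.

For $F_A$, apply (A1) on $\{y_l\le t\le y_{l-1}\}$. The density of $(Y_{A(l)},Y_l)$ is log-supermodular there, so $\lambda_l$ is nondecreasing in $y$. The distribution $L(\cdot\mid t,y)$ therefore increases stochastically in $(t,y)$. By (3), $p_l$ is nondecreasing and $p_l\le w_l$. For $l<k$, the last inequality says that $p_l(t,y)\le p_{l+1}(t,y)$ when $y_l=t$.

Finally, let $y\le y'$ with $y\in C_l(t)$, $y'\in C_m(t)$ and $l\le m\le k$. Obtain $\tilde y$ from $y$ by raising coordinates $l,\dots,m-1$ to $t$. Then
$$p_l(t,y)=p_l(t,\tilde y)\le\dots\le p_m(t,\tilde y)\le p_m(t,y').\qquad\blacksquare$$

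**Lemma 2.** *Let $p$ be the payment rule of $F_A$ or $S_A$, and let $0\le a<k$. Let $\nu$ be a product measure in which each $\nu_j$ with $j\in A$ and $j\le a$ is a point mass or has a bounded density, and all other factors are Lebesgue measure. Let $\tau$ be the essential supremum of $y_a$ over ordered $y$.*

*Then $P(t)=\int_{y_a>t}p\rho\,d\nu$ is Lipschitz on $(0,\tau)$, $P(0+)=0$, and almost everywhere*
$$P'(t)=\int_{y_a>t}\sigma p\rho\,d\nu+\int_{y_k=t}u\rho\,d\nu-\int_{y_a=t}p\rho\,d\nu . \tag{4}$$
*The last term is zero if $a=0$ or $\nu_a$ is a point mass.*

*Proof.* We have $P=\sum_{l=a+1}^k\int_{C_l(t)}p_l\rho\,d\nu$. Every point mass lies at or above $\tau$. So on $(0,\tau)$ the $l$-th summand is locally Lipschitz, with derivative
$$\int_{C_l(t)}(\sigma p_l+\partial_tp_l)\rho\,d\nu+\int_{y_l=t}p_l\rho\,d\nu-\int_{y_{l-1}=t}p_l\rho\,d\nu .$$
For $l>a$, all non-Lebesgue factors have indices in $A(l)$. Hence (2) remains true when integrated against $\nu$. Summing over $l$ gives (4), whose right side is bounded. Finally, $P(0+)=0$ because $p$ is bounded and vanishes unless $y_k<t$. $\blacksquare$

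### A.3 Incentives in a General Design

Fix a monotone equilibrium of a pay-as-bid design. Consider a history $h$ of reports at which $a$ units have been sold and units $a+1,\dots,c$ are on offer. Let $b_h$ be the bid function.

If our bidder loses this round, the price is $b_h(Y_c)$. The next report therefore either reveals $Y_c$ or has a bounded likelihood that depends on $Y_c$ alone. By induction, an active type $t$ has beliefs proportional to
$$\mathbf 1_{\{y_a>t\}}\,\rho(t,y)\,\nu_h(dy),$$
where $\nu_h$ is a product measure. If the design reports only on $A$, then $\nu_h$ has the form in Lemma 2. Let $\tau_h$ be the corresponding $\tau$.

I leave $\nu_h$ unnormalized. It is Lebesgue measure at the initial history, and a successor $h'$ replaces the factor $dy_c$ by the likelihood of the new report. Thus $\nu_h=\int\nu_{h'}\,dh'$, where the integral runs over revealed values of $y_c$ and over messages.

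Let $p_h(t,y)$ be type $t$'s expected payment from $h$ onward, given $y$. It equals $b_h(t)$ if $y_c<t$. If $y_c>t$, it is the average of $p_{h'}(t,y)$ over the next report, or zero if $c=k$. Put
$$P_h(t)=\int_{y_a>t}p_h\rho\,d\nu_h .$$

**Lemma 3.** *We have $P_h(0+)=0$. There is a constant $K$ with $P_h(x)-P_h(t)\le K(x-t)$ for $0<t<x<\tau_h$. Almost everywhere on $(0,\tau_h)$,*
$$P_h'(t)\le\int_{y_a>t}\sigma p_h\rho\,d\nu_h+\int_{y_k=t}u\rho\,d\nu_h-b_h(t)\int_{y_a=t}\rho\,d\nu_h . \tag{5}$$

*Proof.* The first claim follows as in Lemma 2. Type $x$ cannot gain by bidding as type $t<x$ from $h$ onward, so
$$P_h(x)\le\int_{y_a>x}\big[p_h(t,y)+u(x,y)\mathbf 1_{\{t<y_k<x\}}\big]\rho(x,y)\,d\nu_h .$$
Subtracting $P_h(t)$ gives
$$\begin{aligned}P_h(x)-P_h(t)\le{}&\int_{y_a>x}p_h(t,y)\,[\rho(x,y)-\rho(t,y)]\,d\nu_h\\&+\int_{t<y_k<x<y_a}u(x,y)\rho(x,y)\,d\nu_h-\int_{t<y_a\le x}p_h(t,y)\rho(t,y)\,d\nu_h .\end{aligned}$$
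Each term is $O(x-t)$, uniformly in $t$. So $P_h(t)-Kt$ is nonincreasing for some $K$, and $P_h$ is differentiable almost everywhere.

In the last integral, $p_h(t,y)=b_h(t)$ outside the set $\{t\le y_c\le y_a\le x\}$, which has measure $O((x-t)^2)$. Divide by $x-t$ and let $x\downarrow t$, taking $t$ to be a Lebesgue point of the density of the $a$-th factor if it has one. This gives (5). $\blacksquare$

By Lemma 2, the solution of (1) for any $F_A$ also satisfies the conclusions of Lemma 3, with equality in (5).

## B Proofs of Results from the Main Text

### B.1 The Comparison Lemma

For a history $h$ as above, let $C_h(t)=\{y_c<t\le y_a\}$. This is the set on which type $t$ wins the current round.

**Lemma 4.** *Take a design that reports only on $A$, with bids satisfying the conclusions of Lemma 3. Let $\hat p$ be the payment rule of $F_A$ or $S_A$, and suppose $\hat p(t,\cdot)$ is nondecreasing on every $C_h(t)$. Then, for every $h$ and $t$,*
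$$T_h(t):=\int_{y_a>t}(\hat p-p_h)\rho\,d\nu_h\ \ge\ 0 .$$

*Proof.* Define
$$J_h(t)=\int_{y_a>t}\sigma\,(\hat p-p_h)\rho\,d\nu_h,\qquad G_h(t)=\int_{C_h(t)}\big(\hat p-b_h(t)\big)\rho\,d\nu_h .$$
Both $T_h$ and $J_h$ vanish for $t\ge\tau_h$. For $0<t<\tau_h$, let $\pi_h(t)>0$ be the mass of $C_h(t)$ under $\rho(t,\cdot)\nu_h$, and let $\bar\sigma_h(t)$ be the mean of $\sigma$ on that set. I prove by backward induction on $a$ that
$$J_h\ge\bar\sigma_hT_h\qquad\text{and}\qquad T_h\ge0 . \tag{6}$$

Assume (6) for all successors $h'$ of $h$. There are none if $c=k$. Splitting according to whether $y_c<t$,
$$T_h=G_h+\int T_{h'}\,dh'\ \ge\ G_h . \tag{7}$$

*Step 1: $\bar\sigma_{h'}(t)\ge\bar\sigma_h(t)$ for $t<\tau_{h'}$.* Let the lot at $h'$ end with unit $c'$. Restrict $\rho(t,\cdot)\nu_h$ to the sublattice $\{y_{c'}<t\le y_a\}$, and let $\phi(r)$ be the mean of $\sigma$ given $y_c=r$. By (A3), $\phi$ is nondecreasing.

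Now $\bar\sigma_h$ is an average of $\phi(r)$ over $r<t$. Since $\nu_{h'}$ differs from $\nu_h$ only in its $c$-th factor, $\bar\sigma_{h'}$ is an average of $\phi(r)$ over $r\ge t$. The claim follows.

*Step 2: the first inequality in (6).* On $C_h(t)$, both $\sigma$ and $\hat p-b_h(t)$ are nondecreasing. By (A2), this set contributes at least $\bar\sigma_hG_h$ to $J_h$. Using the induction hypothesis, Step 1 and (7),
$$J_h\ \ge\ \bar\sigma_hG_h+\int J_{h'}\,dh'\ \ge\ \bar\sigma_hG_h+\int\bar\sigma_{h'}T_{h'}\,dh'\ \ge\ \bar\sigma_hT_h .$$

*Step 3: the boundary term.* Let
$$\kappa_h(t)=\frac1{\pi_h(t)}\int_{y_a=t}\rho\,d\nu_h\ \ge 0,$$
with $\kappa_h=0$ if $a=0$ or the $a$-th factor is a point mass. By (A3), the mean of $\hat p$ on $C_h(t)$ given $y_a=t$ is at most its mean on all of $C_h(t)$. With (7), this gives
$$\int_{y_a=t}\big(\hat p-b_h(t)\big)\rho\,d\nu_h\ \le\ \kappa_hG_h\ \le\ \kappa_hT_h .$$

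*Step 4: the second inequality in (6).* Apply (4) to $\hat p$ and $\nu_h$, and subtract (5). The terms in $u$ cancel. Steps 2 and 3 then give
$$T_h'\ \ge\ (\bar\sigma_h-\kappa_h)\,T_h\qquad\text{almost everywhere on }(0,\tau_h).$$

Fix $t^*<\tau_h$. On $(0,t^*]$, the numerator of $\kappa_h$ is at most a constant times $t^{n-1-a}$. The denominator is at least a positive constant times $t^{n-1-a}$, because $C_h(t)$ contains $\{y_a>t^*,\ y_{a+1}<t\}$. So $\bar\sigma_h-\kappa_h$ is bounded there.

Let $Z(t)=T_h(t)\exp\big(-\int_0^t(\bar\sigma_h-\kappa_h)\big)$. Then $Z(0+)=0$ and $Z'\ge0$ almost everywhere. By Lemmas 2 and 3, $Z(t)+K't$ is nondecreasing on $(0,t^*]$ for some $K'$. The increments of a nondecreasing function are at least the integral of its derivative. Hence $Z\ge0$, and so $T_h\ge0$. $\blacksquare$

At the initial history, $T_h(t)$ is the density of $X$ at $t$ times the difference in type $t$'s expected payments.

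### B.2 Proof of Theorem 1

Let $\hat p$ be the payment rule of $F_A$. By Lemma 1 it is nondecreasing on $\{y_k<t\}$, which contains every $C_h(t)$. Lemmas 3 and 4 give the first claim.

If $A\subseteq A'$, then $F_A$ reports only on $A'$ and satisfies the conclusions of Lemma 3. Lemma 4, with $\hat p$ the payment rule of $F_{A'}$, gives monotonicity in $A$.

The remaining claims follow because every design reports only on $\{1,\dots,k-1\}$, and $D$ reports only on $\emptyset$. $\blacksquare$

### B.3 Proof of Theorem 2

Take the design $F_A$, and let $\hat p$ be the payment rule of $S_A$. Each $C_h(t)$ is a single set $C_l(t)$, on which $\hat p$ is nondecreasing by Lemma 1. Lemma 4 gives the first claim.

Write $X_{(j)}$ for the $j$-th highest of all $n$ signals. In $S_\emptyset$, the price in round $l$ is $w_l(X_{(l+1)})$. For $l<k$, symmetry and (A3) give
$$\begin{aligned}\mathbb E[w_{l+1}(X_{(l+2)})\mid X_{(l+1)}=t]&=\mathbb E[w_{l+1}(Y_{l+1})\mid X=t,\ Y_{l+1}<t\le Y_l]\\&\ge\mathbb E[w_{l+1}(Y_{l+1})\mid X=t,\ Y_l=t]=w_l(t).\end{aligned}$$
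Expected prices are therefore nondecreasing across rounds. The last price is $v(X_{(k+1)})$, which is the price of every unit in $U$. $\blacksquare$

### B.4 Proof of Theorem 3

Take $a=0$ in Lemma 2, so that $\nu$ is Lebesgue measure. Identity (4) then also holds for $U$, whose payment rule is $v(y_k)\mathbf 1_{\{y_k<t\}}$. Revenue equals $n\int_0^1P(t)\,dt=n\int_0^1(1-t)P'(t)\,dt$. So for any two of these formats $M$ and $M'$,
$$R(M)-R(M')=n\,\mathbb E\big[(1-X)\,\sigma(X,Y)\,(p^M-p^{M'})(X,Y)\big].$$

For a smooth increasing function $\alpha$ on $[0,1]$ and $\varepsilon\ge0$, let
$$f_\varepsilon(x)\ \propto\ \exp\Big(\varepsilon\sum_{i<j}\alpha(x_i)\alpha(x_j)\Big).$$
This density satisfies Assumption 1, and its score is $\varepsilon\alpha'(t)\sum_j\alpha(y_j)$. By (1) and (3), the payment rules converge boundedly to their values at $\varepsilon=0$. Hence $R(M)-R(M')=n\varepsilon\Delta+o(\varepsilon)$, where
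$$\Delta=\int_0^1(1-t)\,\alpha'(t)\ \mathbb E\Big[(p^M-p^{M'})(t,Y)\sum_{j=1}^{n-1}\alpha(Y_j)\Big]dt . \tag{8}$$
In (8) and from here on, payments and expectations are computed for independent uniform signals. It suffices to sign $\Delta$.

**Part (a).** Let $M=S_*$ and $M'=S_\emptyset$. For $\gamma,\eta\in(0,1)$ to be chosen, let bidder $i$'s value be
$$x_i+x_{(2)}+(\gamma-x_{(2)})_+\,x_{(1)},$$
and let $\alpha(x)=\log(1+x/\eta)$. The sum of the last two terms is nondecreasing in $x_{(1)}$ and $x_{(2)}$, so Assumption 2 holds.

By (1), the difference between the two formats' payments in round 2 is
$$d=(\gamma-Y_2)_+\big(Y_1-\mathbb E[Y_1\mid Y_2]\big),$$
and the difference in round 1 is $\mathbb E[d\mid Y_1]$. Put
$$\bar\alpha(y)=\frac1y\int_0^y\alpha(x)\,dx,\qquad\Gamma(y)=\int_y^1(1-t)\alpha'(t)\,dt .$$
Type $t$ wins round 2 when $Y_2<t\le Y_1$, and round 1 when $Y_1<t$. Given $Y_j$, the lower signals are independent and uniform on $[0,Y_j]$. So (8) becomes $\Delta=\mathbb E[d\,W(Y_1,Y_2)]$, where
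$$\begin{aligned}W(y_1,y_2)={}&\big(\Gamma(y_2)-\Gamma(y_1)\big)\big(\alpha(y_1)+\alpha(y_2)+(n-3)\bar\alpha(y_2)\big)\\&+\Gamma(y_1)\big(\alpha(y_1)+(n-2)\bar\alpha(y_1)\big).\end{aligned}$$
Equivalently,
$$\Delta=\mathbb E\big[(\gamma-Y_2)_+\,q(Y_2)\big],\qquad q(r)=\operatorname{Cov}\big(\xi,W(\xi,r)\big),$$
with $\xi$ uniform on $[r,1]$. The function $q$ is continuous on $[0,1)$ and does not depend on $\gamma$.

Since $\alpha(0)=\bar\alpha(0)=0$,
$$W(y,0)=\Gamma(0)\,\alpha(y)+(n-2)\,\Gamma(y)\,\bar\alpha(y).$$
Let $\Lambda=\log(1/\eta)$, so that $\alpha(y)=\Lambda+\log(y+\eta)$. As $\eta\downarrow0$, for each $y>0$,
$$\Gamma(0)/\Lambda\to1,\qquad\bar\alpha(y)/\Lambda\to1,\qquad\Gamma(y)\uparrow y-1-\log y .$$
Therefore
$$\frac{W(y,0)}{\Lambda}-\Gamma(0)\ \longrightarrow\ \log y+(n-2)(y-1-\log y),$$
and the left side is dominated by a constant times $1+|\log y|$.

For $\xi$ uniform on $[0,1]$, we have $\operatorname{Var}\xi=\frac1{12}$ and $\operatorname{Cov}(\xi,\log\xi)=\frac14$. Thus
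$$\frac{q(0)}{\Lambda}\ \longrightarrow\ \frac14+(n-2)\Big(\frac1{12}-\frac14\Big)=\frac{7-2n}{12},$$
which is negative for $n\ge4$. Choose $\eta$ with $q(0)<0$, and then $\gamma$ with $q<0$ on $[0,\gamma]$. This gives $\Delta<0$, so $R(S_*)<R(S_\emptyset)$ for small $\varepsilon>0$.

**Part (b).** With three bidders and two units, the English auction ends at the first exit and coincides with $U$. Let $M=F_*$, $M'=U$ and $\alpha(x)=x$. Let bidder $i$'s value be $x_{(1)}+\delta x_i$. Payments are linear in the value function, so it suffices to show that $\Delta>0$ at $\delta=0$.

At $\delta=0$, the payment in $F_*$ is $2t/3$ in round 1 and $y_1$ in round 2. The payment in $U$ is $(1+y_2)/2$. The density of $(Y_1,Y_2)$ is $2$, so
$$\mathbb E\big[(Y_1+Y_2)\,p^{F_*}\big]=\frac{2t^4}{3}+\int_t^1\!\!\int_0^t2y_1(y_1+y_2)\,dy_2\,dy_1=\frac{2t}3+\frac{t^2}2-\frac{t^4}2,$$
$$\mathbb E\big[(Y_1+Y_2)\,p^{U}\big]=\int_0^t\frac{(1-y^2)(1+3y)}2\,dy=\frac t2+\frac{3t^2}4-\frac{t^3}6-\frac{3t^4}8 .$$
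Hence
$$\Delta=\int_0^1(1-t)\Big(\frac t6-\frac{t^2}4+\frac{t^3}6-\frac{t^4}8\Big)dt=\frac1{90}>0 .$$
Choosing $\delta>0$ small, and then $\varepsilon>0$ small, completes the proof. $\blacksquare$

### B.5 Proof of Proposition 1

Append $x_0$ to $y$ as a coordinate subject to no order constraint. Treat it as announced before every round of $F_*$. The report on the appraisal contributes one more factor to $\nu_h$, which is a point mass or has a bounded density.

The enlarged density is log-supermodular, so (A1)–(A3) apply and the score is nondecreasing in the enlarged vector. None of the sets $C_l(t)$ or $C_h(t)$ restricts $x_0$, so differentiation creates no new boundary terms. Lemmas 1–4 therefore hold with the same proofs. Integrating $T_h\ge0$ over the initial report gives the result. $\blacksquare$
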